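\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\LL}{\mathcal{L}}

\title{\bf A Note on the Strong Dirac Conjecture\\ for Growing Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that Dirac's conjecture holds infinitely often along every infinite non-collinear sequence of points in the real or complex plane: for infinitely many $n$, one of the first $n$ points is incident to at least $\lfloor\frac n2\rfloor+1$ of the lines they determine. This bound is best possible. We also raise the weak Dirac constant from $\frac13$ to $\frac38-o(1)$ for real sets on $o(n)$ concurrent lines, and construct arbitrarily large real sets in which no point is incident to more than $\frac{n-5}{2}$ lines.
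\end{abstract}

\section{Introduction}

Let $\PP$ be a finite set of points in the real or complex projective plane. We write $\LL(\PP)$ for the set of lines containing at least two of its points, and $l_r$ for the number of lines containing exactly $r$. For any point $q$ of the plane, $d_\PP(q)$ is the number of lines joining $q$ to points of $\PP\setminus\{q\}$. When $q\in\PP$ this is the incident-line-number, or \emph{degree}, of $q$. The largest degree in $\PP$ is denoted by $\Delta(\PP)$.

In 1951, Dirac \cite{Dirac} conjectured that $n$ non-collinear real points satisfy $\Delta(\PP)\geq\lfloor\frac n2\rfloor$. Gr\"unbaum \cite{Grunbaum} found small counterexamples, and Felsner found an infinite family with $\Delta(\PP)\le\frac{n-3}{2}$; see \cite{BMP,LPS}. The following form is still open.

\begin{conjecture}[\textbf{Strong Dirac Conjecture}]\label{conj}
There is a constant $c$ such that $\Delta(\PP)\geq\frac n2-c$ for every set $\PP$ of $n$ non-collinear points in the real plane.
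\end{conjecture}

In 1983, Beck \cite{Beck} and Szemer\'edi and Trotter \cite{ST} obtained a linear lower bound, known as the Weak Dirac Conjecture. Its constant was raised to $\frac1{37}$ by Payne and Wood \cite{PW} and to $\frac1{26}$ by Pham and Phi \cite{PP}. In 2017, Han \cite{Han} deduced the following from an inequality of Langer \cite{Langer}.

\begin{theorem}\label{thm:han}
Any $n$ non-collinear points satisfy $\Delta(\PP)\geq\lceil\frac n3\rceil+1$.
\end{theorem}

This also holds in the complex plane, where it is sharp: the Fermat configuration has $3k$ points, all of degree $k+1$; see \cite{deZeeuw}. In 2026, Kroeker and Lund \cite{KL} extended Theorem~\ref{thm:han} to all dimensions. The constant $\frac12$ has been reached only for special sets, such as sets on three concurrent lines (Florek \cite{Florek}), and it fails for pseudolines (Lund, Purdy and Smith \cite{LPS}).

Our main result reaches the constant $\frac12$ with no assumption on the position of the points beyond non-collinearity. If a set is built up one point at a time, in any way at all, then it must satisfy Dirac's bound again and again.

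\begin{theorem}\label{thm:main}
Let $p_1,p_2,\dots$ be distinct points in the real or complex plane, and put $\PP_n=\{p_1,\dots,p_n\}$. Suppose that $\PP_m$ is non-collinear.
\begin{enumerate}
\item[(i)] For some $n$ with $m<n\leq\frac34m^2$, we have $\Delta(\PP_n)\geq\lfloor\frac n2\rfloor+1$.
\item[(ii)] If $0<\varepsilon\leq\frac12$, then for some $n$ with $m<n\leq3m/\sqrt\varepsilon$, we have $\Delta(\PP_n)>(\frac12-\varepsilon)n$.
\item[(iii)] If no line contains all but finitely many of the points, then for infinitely many $n$ the newest point $p_n$ is itself incident to at least $\lfloor\frac n2\rfloor+1$ lines of $\LL(\PP_n)$.
\end{enumerate}
\end{theorem}

The bound $\lfloor\frac n2\rfloor+1$ cannot be increased. Let $p_1$ be the common point of two lines, and place the other points on these lines alternately. Then $\Delta(\PP_n)=\lfloor\frac n2\rfloor+1$ for all $n\geq3$.

Theorem~\ref{thm:main} rules out the most natural way to look for a counterexample to Conjecture~\ref{conj}, which is to enlarge a pattern gradually.

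\begin{corollary}\label{cor}
Let $\QQ_1\subsetneq\QQ_2\subsetneq\cdots$ be finite non-collinear sets in the real or complex plane. If $|\QQ_{i+1}|-|\QQ_i|\leq t$ for all $i$, then $\Delta(\QQ_i)\geq\frac12(|\QQ_i|-t)+1$ for infinitely many $i$. If $|\QQ_{i+1}|/|\QQ_i|\to1$, then $\limsup\Delta(\QQ_i)/|\QQ_i|\geq\frac12$.
\end{corollary}

Some growth condition is needed over the complex numbers, because the Fermat configurations with $k=4,8,16,\dots$ are nested.

In the real plane, the same tools bound the average degree and the number of lines. The general constants for these are $\frac13$ and $\frac19$; see \cite{Han,deZeeuw}.

\begin{theorem}\label{thm:real}
\begin{enumerate}
\item[(i)] Let $\PP$ be a set of $n$ real points with at most $\frac n2$ collinear, covered by $k$ concurrent lines. Then
\[
\sum_{p\in\PP}d_\PP(p)\geq\frac{3\big((n+1)^2-(k-2)^2\big)}8,\qquad
|\LL(\PP)|\geq\frac{(n+1)^2-(k-2)^2}8+1 .
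\]
\item[(ii)] If the points in Theorem~\ref{thm:main} are real, then for some $n$ with $m\leq n\leq2m$, either more than $\frac n2$ points of $\PP_n$ are collinear, or
\[
\sum_{p\in\PP_n}d_{\PP_n}(p)\geq\frac{3n(n+2)}8\quad\text{and}\quad|\LL(\PP_n)|\geq\frac{n(n+2)}8+1 .
\]
\end{enumerate}
\end{theorem}

Applying (i) to the lines through a point of $\PP$ recovers the real case of Theorem~\ref{thm:han}, and $k=o(n)$ gives $\Delta(\PP)\geq(\frac38-o(1))n$. A regular $\frac n2$-gon together with the $\frac n2$ points at infinity on its chords gives equality in both inequalities of (ii).

Finally, the bound of Theorem~\ref{thm:main} can fail for infinitely many members of a sequence, and by more than in Felsner's family. It is noted in \cite{LPS} that no infinite family with $\Delta(\PP)<\frac{n-3}2$ was known.

\begin{theorem}\label{thm:example}
For every integer $M\geq1$ there is a non-collinear set $\PP$ of $n=120M+9$ real points with $\Delta(\PP)\leq\frac{n-5}2$.
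\end{theorem}

We do not settle Conjecture~\ref{conj}, and we do not improve Theorem~\ref{thm:han} for an arbitrary single set.

The proofs use polynomial vector fields tangent to the dual arrangement of lines, and the lemmas about these fields are known in other language. Lemma~\ref{lem:add} is Terao's divisibility lemma \cite{Terao}. Lemma~\ref{lem:many} combines the classical bound on the number of invariant lines of a vector field \cite{AGL} with an inequality of Abe \cite{Abe}, and Theorem~\ref{thm:real}(i) is close to Abe's bound for the number of chambers. We include proofs of both lemmas. The new step is the dimension count behind Theorem~\ref{thm:main}, an elementary relative of Schwarzenberger's inequality for plane bundles \cite{Schw}: if all late points have degree at most $\frac n2$, then a single field is tangent to the whole infinite arrangement.

\section{Proof of Theorem~\ref{thm:main}}

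We work over $\mathbb C$. Points $p$ and lines $x=(x_1,x_2,x_3)$ are represented by nonzero vectors of $\mathbb C^3$, and incidence means $p\cdot x=0$ for the standard bilinear product. We write $a_+=\max(a,0)$.

A \emph{selector of degree $e\geq0$} is a triple $G=(G_1,G_2,G_3)$ of forms of degree $e+1$ in $x$ such that $x\cdot G(x)=0$ identically. It selects the point $G(x)$ on the line $x$, whenever $G(x)\neq0$. The map $G\mapsto x\cdot G$ from all triples to forms of degree $e+2$ is onto. So the selectors of degree $e$ form a vector space of dimension
\begin{equation}\label{eq:dim}
3\binom{e+3}2-\binom{e+4}2=(e+1)(e+3).
\end{equation}

We say that $G$ \emph{fixes} a point $p$ if $G(x)$ is a multiple of $p$, possibly zero, for every line $x$ through $p$. This is a linear condition on $G$, and it does not depend on the coordinates. If $G$ fixes distinct points $q_1,\dots,q_j$ of a line $v$, then $v\cdot G(x)$ vanishes whenever some $q_i\cdot x=0$. Hence
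\begin{equation}\label{eq:div}
(q_1\cdot x)\cdots(q_j\cdot x)\quad\text{divides}\quad v\cdot G(x).
\end{equation}

In the next two proofs we take $p=(0,1,0)$, so the lines through $p$ are given by $x_2=0$. For such a line $v=(v_1,0,v_3)$, put $\lambda_v=v_3x_1-v_1x_3$. If $q\neq p$ lies on $v$, then $q\cdot x$ restricts on $x_2=0$ to a nonzero multiple of $\lambda_v$.

\begin{lemma}\label{lem:add}
Let $\QQ$ be a finite set and $p\notin\QQ$. Among the selectors of degree $e$ fixing every point of $\QQ$, those that also fix $p$ form a subspace of codimension at most $\big(e+1-|\QQ|+d_\QQ(p)\big)_+$.
\end{lemma}

\begin{proof}
On $x_2=0$ we have $x_1G_1+x_3G_3=0$. So there $(G_1,G_3)=(-x_3\varphi,x_1\varphi)$ for a binary form $\varphi$ of degree $e$, which depends linearly on $G$. The selector fixes $p$ exactly when $\varphi=0$.

Let $v$ be a line through $p$ containing $j\geq1$ points of $\QQ$. On $x_2=0$ we have $v\cdot G=\lambda_v\varphi$, so $\lambda_v^{j-1}$ divides $\varphi$ by \eqref{eq:div}. The numbers $j-1$ add up to $|\QQ|-d_\QQ(p)$. Thus $\varphi$ is a multiple of a fixed form of this degree, and so it lies in a space of the stated dimension.
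\end{proof}

A nonzero selector is \emph{primitive} if its components have no common factor.

\begin{lemma}\label{lem:many}
Let a primitive selector $G$ of degree $s$ fix every point of a finite set $S$. If $s=0$, then all points fixed by $G$ are collinear. If $s\geq1$, then $|S|\leq3s$; if moreover $|S|>2s+1$, then $d_S(p)\geq|S|-2s+1$ for every $p\in S$.
\end{lemma}

\begin{proof}
If $s=0$, then $G$ is given by a skew-symmetric matrix, so $G=x\times v$ for some $v\neq0$. Every point it fixes lies on the line $v$.

Let $s\geq1$. If $v\cdot G=0$ identically for some line $v$, then $G$ is a polynomial multiple of $x\times v$, which contradicts primitivity. So by \eqref{eq:div}, every line contains at most $s+1$ points of $S$.

Take $p\in S$. Since $G$ fixes $p$, we can write
\[
G=(x_2A,\,-x_1A-x_3C,\,x_2C)
\]
with forms $A,C$ of degree $s$. Let $a,c$ be their restrictions to $x_2=0$. Then $x_1a+x_3c\neq0$, as otherwise $x_2$ would divide $G$. If a line $v$ through $p$ contains $j\geq1$ further points of $S$, then \eqref{eq:div} shows that
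\begin{equation}\label{eq:ac}
\lambda_v^{\,j}\quad\text{divides}\quad v_1a+v_3c .
\end{equation}
In particular $x_1a+x_3c$ vanishes at $v$. This form has degree $s+1$, so $d_S(p)\leq s+1$.

Let $W=\partial_1a\,\partial_3c-\partial_3a\,\partial_1c$. Suppose first that $W\neq0$. Up to a nonzero constant, $W$ is the Jacobian of $v_1a+v_3c$ and another linear combination of $a$ and $c$. So $\lambda_v^{j-1}$ divides $W$ by \eqref{eq:ac}. Summing over $v$ gives $|S|-1-d_S(p)\leq\deg W=2s-2$, that is,
\[
|S|\leq2s-1+d_S(p)\leq3s .
\]

Suppose now that $W=0$. Euler's identity gives $s(c\,\partial_1a-a\,\partial_1c)=x_3W=0$, so $a$ and $c$ are constant multiples of one nonzero form $f$ of degree $s$. For all lines $v$ through $p$ but one, $v_1a+v_3c$ is a nonzero multiple of $f$. By \eqref{eq:ac}, at most $s$ points of $S$ lie off the exceptional line. Hence $|S|\leq2s+1\leq3s$.
\end{proof}

\begin{lemma}\label{lem:factor}
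Let a nonzero selector $G$ of degree $e$ fix every point of $\PP$. Write $G=hG_0$, where $G_0$ is a primitive selector of degree $s$. Then $G_0$ fixes all but at most $e-s$ points of $\PP$. Consequently, if $|\PP|>3e$, then all but at most $e$ points of $\PP$ are collinear.
\end{lemma}

\begin{proof}
The selector $G_0$ fixes $p\in\PP$ unless $p\cdot x$ divides $h$, and $\deg h=e-s$. If $s\geq1$, then Lemma~\ref{lem:many} gives $|\PP|\leq3s+(e-s)\leq3e$. If $s=0$, then the points fixed by $G_0$ are collinear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $m\geq3$. Let $d_n$ be the degree of $p_n$ in $\PP_n$, so $d_n\leq n-1$. We apply Lemma~\ref{lem:add} to $p_1,\dots,p_N$ in turn. By \eqref{eq:dim}, the selectors of degree $e$ fixing $\PP_N$ form a space of dimension at least
\begin{equation}\label{eq:count}
(e+1)(e+3)-\sum_{n=1}^N(e+2-n+d_n)_+ .
\end{equation}
Each term of the sum is at most $e+1$.

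Suppose that \eqref{eq:count} is positive for $N=3e+1$, and that $N>m$. By Lemma~\ref{lem:factor}, some line contains at least $2e+1$ points of $\PP_N$. A point of $\PP_N$ off this line exists, and so
\begin{equation}\label{eq:heavy}
\Delta(\PP_N)\geq2e+1>N/2 .
\end{equation}

(i) Put $e=\lfloor(m-1)^2/4\rfloor$. Suppose that $N>m$ and that $d_n\leq\lfloor\frac n2\rfloor$ for $m<n\leq N$. For $n>m$, the $n$th term in \eqref{eq:count} is at most $(e+2-\lceil\frac n2\rceil)_+$. For $n\leq m$, it exceeds this quantity by at most $\lceil\frac n2\rceil-1$. We have
\[
\sum_{n\geq1}\Big(e+2-\Big\lceil\frac n2\Big\rceil\Big)_+=(e+1)(e+2),\qquad
\sum_{n=1}^m\Big(\Big\lceil\frac n2\Big\rceil-1\Big)=e .
\]
Thus \eqref{eq:count} is at least
\[
(e+1)(e+3)-(e+1)(e+2)-e=1,
\]
however large $N$ is. Now take $N=3e+1$, which satisfies $m<N\leq\frac34m^2$. Either $d_n\geq\lfloor\frac n2\rfloor+1$ for some $m<n\leq N$, or \eqref{eq:heavy} holds. Both cases give (i).

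(ii) Put $e=\lceil m/\sqrt\varepsilon\,\rceil-2$ and $N=3e+1$, so that $m<N\leq3m/\sqrt\varepsilon$. We may assume that $d_n\leq(\frac12-\varepsilon)n$ for $m<n\leq N$. For $n>m$, the $n$th term in \eqref{eq:count} is at most $(e+2-(\frac12+\varepsilon)n)_+$. For $n\leq m$, it exceeds this quantity by at most $n-1$. Comparison with an integral gives
\[
\sum_{n\geq1}\big(e+2-(\tfrac12+\varepsilon)n\big)_+\leq\frac{(e+2)^2}{1+2\varepsilon}\leq(1-\varepsilon)(e+2)^2 .
\]
Thus \eqref{eq:count} is at least $\varepsilon(e+2)^2-1-\binom m2\geq m^2-1-\binom m2>0$, and \eqref{eq:heavy} gives (ii).

(iii) Suppose that (iii) fails. After increasing $m$, we have $d_n\leq\lfloor\frac n2\rfloor$ for all $n>m$. With $e$ as in (i), the selectors of degree $e$ fixing $\PP_N$ form a nonzero space for every $N$. These spaces are finite-dimensional and decrease with $N$, so one nonzero selector fixes the whole sequence. Its primitive part fixes all but at most $e$ of the points. By Lemma~\ref{lem:many} that part has degree $0$, and the points it fixes are collinear. This contradicts the hypothesis.
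\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
List the points so that every $\QQ_i$ is an initial segment. By Theorem~\ref{thm:main}(i), we have $\Delta(\PP_n)\geq\frac{n+1}2$ for infinitely many $n$. For such an $n$, let $\QQ_i$ be the first set containing $\PP_n$. Adding points does not decrease degrees, so $\Delta(\QQ_i)\geq\frac{n+1}2$. For large $n$ we have $|\QQ_i|\leq n+t-1$ in the first case, and $|\QQ_i|=(1+o(1))n$ in the second.
\end{proof}

\section{Proof of Theorem~\ref{thm:real}}

For a set $\PP$ of $n$ points, let $\rho(\PP)$ be the least degree of a nonzero selector fixing all of them, and put $g(\PP)=(n-1-2\rho(\PP))_+$.

We use two published inequalities. Melchior \cite{Melchior} proved that a non-collinear real set satisfies $\sum_{r\geq2}(3-r)l_r\geq3$. For the second, let $f=0$ be a reduced plane curve of degree $n$ with total Tjurina number $\tau$. Let $\rho$ be the least degree of a nonzero triple $\theta$ of forms with $\theta\cdot\nabla f=0$. Then du Plessis and Wall \cite[Theorem 3.2]{dPW} proved that
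\begin{equation}\label{eq:dpw}
\tau\leq(n-1)^2-\rho(n-1-\rho),
\end{equation}
and that $\binom{2\rho+2-n}2$ may be subtracted from the right side if $2\rho\geq n$.

\begin{lemma}\label{lem:gap}
Let $\PP$ be a set of $n$ non-collinear real points, and $g=g(\PP)$. Then
\[
\sum_{p\in\PP}d_\PP(p)\geq\frac{3\big((n+1)^2-g^2\big)}8,\qquad|\LL(\PP)|\geq\frac{(n+1)^2-g^2}8+1 .
\]
\end{lemma}

\begin{proof}
Take $f=\prod_{p\in\PP}(p\cdot x)$. We first check that the number $\rho$ in \eqref{eq:dpw} is $\rho(\PP)$. By exactness of the Koszul complex, the selectors of degree $e$ are the triples $x\times\theta$ with $\theta$ of degree $e$. Such a selector fixes $p$ exactly when $p\cdot x$ divides $p\cdot\theta$. So it fixes $\PP$ exactly when $\theta\cdot\nabla f=Kf$ for some form $K$. Replacing $\theta$ by $\theta-Kx/n$ leaves the selector unchanged and makes $\theta\cdot\nabla f=0$. Conversely, a nonzero $\theta$ with $\theta\cdot\nabla f=0$ is not a multiple of $x$, by Euler's identity, so $x\times\theta\neq0$.

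Put $I=\sum_pd_\PP(p)=\sum_rrl_r$, $L=|\LL(\PP)|$ and $b=I-L$. A point where $r$ lines of the curve $f=0$ meet has Tjurina number $(r-1)^2$. Counting pairs of points gives
\[
\tau=\sum_{r\geq2}(r-1)^2l_r=n(n-1)-b .
\]
With $u=2\rho+1-n$, inequality \eqref{eq:dpw} becomes $4(b+1)\geq(n+1)^2-u^2$. If $u\geq1$, we may add $4\binom{u+1}2\geq u^2$ to the right side. In all cases,
\[
4(b+1)\geq(n+1)^2-g^2 .
\]
Melchior's inequality says $3L-I\geq3$. Hence $I\geq\frac32(b+1)$ and $L\geq\frac12(b+1)+1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
(i) Write $\rho=\rho(\PP)$ and $g=g(\PP)$. By Lemma~\ref{lem:gap}, it suffices to show that $g\leq k-2$. Since $k\geq2$, we may assume that $g\geq1$.

Take a nonzero selector of degree $\rho$ fixing $\PP$. Let $G_0$ be its primitive part, of degree $s\le\rho$, and let $S$ be the set of points of $\PP$ fixed by $G_0$. By Lemma~\ref{lem:factor},
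\[
|S|\geq n-\rho+s\geq2s+g+1 .
\]
As $n-\rho>\frac n2$, the set $S$ is not collinear, and so $s\geq1$.

Let $q$ be the common point of the $k$ lines, so that $d_S(q)\leq k$. If $G_0$ fixes $q$, then Lemma~\ref{lem:many} applied to $S\cup\{q\}$ gives $k\geq|S|-2s+1\geq g+2$. Otherwise $q\notin S$, and the codimension in Lemma~\ref{lem:add} is positive. This gives $k\geq|S|-s\geq g+2$.

(ii) By Lemma~\ref{lem:gap}, we may assume that $g(\PP_n)\geq2$ for all $m\leq n\leq2m$. Then $\rho_n:=\rho(\PP_n)\leq\frac{n-3}2$. Let $G^{(n)}$ be a nonzero selector of degree $\rho_n$ fixing $\PP_n$.

For $m\le n<2m$, both $G^{(n)}$ and $G^{(n+1)}$ are orthogonal to $x$. So $G^{(n)}\times G^{(n+1)}=\psi x$ for a form $\psi$ of degree $\rho_n+\rho_{n+1}+1<n$. Both selectors fix $\PP_n$, so $\psi$ is divisible by $n$ distinct linear forms, and hence $\psi=0$. Therefore all the $G^{(n)}$ have the same primitive part $G_0$, up to a constant. Its degree satisfies $s\leq\rho_m<\frac m2$.

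By Lemma~\ref{lem:factor}, $G_0$ fixes at least $2m-\rho_{2m}+s>m+s>3s$ points of $\PP_{2m}$. Lemma~\ref{lem:many} now forces $s=0$, so more than $m$ points of $\PP_{2m}$ are collinear.
\end{proof}

\section{Proof of Theorem~\ref{thm:example}}

By duality, it suffices to find $120M+9$ non-concurrent real lines, each containing at most $60M+2$ of their intersection points. We use affine coordinates $x,y$. Take the line at infinity together with
\[
\begin{array}{lll}
x=t,\quad y=t, & t\in\mathbb Z, & |t|\leq9M,\\[2pt]
x=t,\quad y=t, & t\in\mathbb Z+\frac12, & |t|<3M,\\[2pt]
x\pm y=t, & t\in\mathbb Z, & |t|\leq8M,\\[2pt]
2x\pm y=t,\quad x\pm2y=t,\qquad & t\in\mathbb Z, & |t|\leq5M.
\end{array}
\]
The number of lines is
\[
1+2(18M+1)+2\cdot6M+2(16M+1)+4(10M+1)=120M+9 .
\]
The line at infinity contains $8$ intersection points. We show that every other line contains at most $60M+1$ affine ones. The arrangement is invariant under changing signs and exchanging $x$ and $y$, so there are four cases.

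\medskip
\emph{The line $x=s$, where $s\in\mathbb Z$ and $0\leq s\leq9M$.} An intersection point has either $y\in\mathbb Z$ and $|y|\leq23M$, or $y\in\mathbb Z+\frac12$ and $|y|\leq7M$. This gives at most $(46M+1)+14M$ points.

\medskip
\emph{The line $x=s$, where $s\in\mathbb Z+\frac12$ and $0<s<3M$.} The lines $x\pm2y=t$ give values of $y$ with denominator $4$ and $|y|<4M$. The other lines give $y\in\frac12\mathbb Z$ with $|y|<11M$. This gives at most $16M+(44M-1)$ points.

\medskip
\emph{The line $x+y=s$, where $0\leq s\leq8M$.} Put $u=x-\frac s2$. At an intersection point, $x$ has denominator $1$, $2$ or $3$.
\begin{itemize}
\item Denominator $1$ occurs only with $|u|\leq5M+\frac32s\leq17M$ or $|u|\leq9M+\frac s2\leq13M$. This gives at most $34M+1$ points.
\item Denominator $2$ comes from the lines with $t\in\mathbb Z+\frac12$, where $|u|<7M$, or from $x-y=t$, where $|u|\leq4M$. This gives at most $14M$ points.
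\item Denominator $3$ comes from $2x-y=t$ and $x-2y=t$, where $|u|\leq3M$. The endpoints of this range have $x\in\frac12\mathbb Z$, so there are at most $12M$ points.
\end{itemize}
The total is at most $60M+1$.

\medskip
\emph{The line $2x+y=s$, where $0\leq s\leq5M$.} The $x$-coordinates of the intersection points are as follows.
\[
\begin{array}{l|l|l}
\text{lines}&x\text{ lies between}&\text{denominator of }x\\\hline
x=t,\ t\in\mathbb Z&\pm9M&1\\
x=t,\ t\notin\mathbb Z&\pm3M&2\\
y=t,\ t\in\mathbb Z&(s\pm9M)/2&1,2\\
y=t,\ t\notin\mathbb Z&(s\pm3M)/2&4\\
x+y=t&s\pm8M&1\\
x-y=t&(s\pm8M)/3&1,3\\
x+2y=t&(2s\pm5M)/3&1,3\\
2x-y=t&(s\pm5M)/4&1,2,4\\
x-2y=t&(2s\pm5M)/5&1,5
\end{array}
\]
So the values with denominators $1,2,3,4,5$ lie in closed intervals of respective lengths
\[
\max(18M,s+17M),\quad\frac{\max(18M,s+15M)}2,\quad\frac{\max(16M,s+13M)}3,
\]
\[
\frac{\max(12M,s+11M)}4,\quad2M .
\]
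A half-open interval of length $1$ contains exactly $1,1,2,2,4$ fractions with these denominators.

If $s=5M$, the intervals are $[-9M,13M]$, $[-3M,7M]$, $[-M,5M]$, $[0,4M]$ and $[M,3M]$. They give at most
\[
(22M+1)+10M+12M+8M+8M=60M+1
\]
points. If $s<5M$, the first four lengths are strictly less than $22M$, $10M$, $6M$ and $4M$. There are then at most
\[
22M+10M+12M+8M+(8M+1)=60M+1
\]
points.

\medskip
Adding the point at infinity, every line contains at most $60M+2=\frac{n-5}2$ intersection points. \qed

\end{document}
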